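\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\one}{\mathds 1}
\newcommand{\osc}{\partial^{\mathrm{osc}}}
\newcommand{\fct}{\partial^{\mathrm{fct}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\newcommand{\substep}[1]{\smallskip\noindent\textit{Substep} #1.}
\numberwithin{equation}{section}

\title[Multiscale functional inequalities: Concentration by truncation]{Multiscale functional inequalities in probability:\\ Concentration by truncation}
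\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx and Gloria showed that multiscale Poincar\'e and logarithmic Sobolev inequalities for a stationary random field imply concentration for its spatial averages and for general nonlinear functions. We give a short proof based on truncation. One induction on level sets treats both inequalities and both notions of derivative, with no Laplace transform and no differential inequality. For the oscillation with a slowly decaying algebraic weight, the published estimate is false for small deviations. In that case we prove a corrected estimate and show that its exponent is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Multiscale functional inequalities were introduced by Duerinckx and Gloria~\cite{DG2} for correlated random fields, such as Poisson tessellations, that fail the usual Poincar\'e and logarithmic Sobolev inequalities. Their consequences for concentration are the subject of~\cite{DG1}. The main result there is the estimate for spatial averages~\cite[Proposition~1.7]{DG1}, on which the regularity theory of~\cite{GNO} relies, together with its counterparts for nonlinear functions~\cite[Propositions~1.10 and~1.11]{DG1}. The purpose of this note is to simplify their proof. One case of the first result has to be corrected, as explained in Section~\ref{sec:av}. The results of~\cite{DG1} on correlations and mixing are not discussed.

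The proof in~\cite{DG1}, which is the only one we know of, combines four arguments. Moments are estimated by interpolation under the Poincar\'e inequality, and by the differentiation formula of Aida and Stroock~\cite{AS} under the logarithmic Sobolev inequality. These moment bounds are too weak for the oscillation with a stretched exponential weight. There the Laplace transform is estimated, once by an infinite product as in~\cite{BL} and once by Herbst's method. We replace all four by an elementary argument on truncations, whose core is the induction in Section~\ref{sec:ind}. Spatial averages are then treated without any bound on higher moments, and the moment bounds themselves take a few lines.

The ingredients are classical. Iterating a Poincar\'e inequality over level sets goes back to Gromov and Milman~\cite{GM}; see also~\cite{AMS}. Lemma~\ref{lem}(i) is the easy half of the theory of measure-capacity inequalities~\cite{BR,BCR,Mil}, and truncation is used systematically in~\cite{BCLS}. The closest work is that of Barthe, Cattiaux, and Roberto~\cite[Section~5]{BCR}, who derive a tail recursion of the same shape as~\eqref{eq:rec} from a weak Poincar\'e inequality. These works concern gradients that obey the chain rule; see~\cite{APS} for a different approach to moments for nonlocal forms. What we add is a choice of levels that absorbs unbounded oscillations and random gradients at the same time, and the observation~\eqref{eq:scales} that reduces all computations for spatial averages to one integral over scales.

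\medskip
{\bf Notation.}
\begin{itemize}
\item Constants $C$ may change from line to line. They depend at most on $d$, on the weight, and on the constants in the hypotheses, and never on $\delta,L,p$. The symbols $\lesssim,\gtrsim,\simeq$ hide such constants.
\item $B_r(x)$ is the open ball of radius $r$ and center $x$ in $\R^d$, and $B_r:=B_r(0)$.
\item $\|\cdot\|_p$ is the norm of $L^p(\p)$.
\item $\wedge$ and $\vee$ stand for minimum and maximum, and $a_+:=a\vee0$.
\end{itemize}

\subsection{Multiscale functional inequalities}

The setting is that of~\cite{DG1}. Fix a jointly measurable stationary random field $A$ on $\R^d$, and consider integrable $\sigma(A)$-measurable random variables $X$. For a ball $S$, the symbol $\partial_SX$ has one of two meanings.
\begin{itemize}
\item The \emph{functional derivative} is $\fct_SX:=\int_S|\frac{\partial X}{\partial A}|$, where $\frac{\partial X}{\partial A}$ is the G\^ateaux derivative.
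\item The \emph{oscillation} is $\osc_SX:=M_S-m_S$, where $M_S$ and $m_S$ are the conditional essential supremum and infimum of $X$ given $A|_{\R^d\setminus S}$. In other words, $[m_S,M_S]$ is the smallest $\sigma(A|_{\R^d\setminus S})$-measurable interval that contains $X$ almost surely.
\end{itemize}
Both are subadditive in $X$ and nondecreasing in $S$. Given a weight $\pi:\R_+\to\R_+$ with $0<\int_0^\infty\pi<\infty$, we endow the set of balls $S=B_{\ell+1}(x)$ with the measure
\[d\mu(S):=dx\,(\ell+1)^{-d}\pi(\ell)\,d\ell,\qquad\text{and set}\qquad \En(X):=\E\Big[\int(\partial_SX)^2d\mu(S)\Big].\]
The multiscale Poincar\'e inequality ($\partial$-MSG) and the multiscale logarithmic Sobolev inequality ($\partial$-MLSI) with weight $\pi$ state respectively that, for all $X$,
\[\Var[X]\le\En(X),\qquad \Ent[X^2]:=\E\Big[X^2\log\frac{X^2}{\E[X^2]}\Big]\le\En(X).\]
We always assume the first one, and treat the two situations together by setting
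\[\theta:=\begin{cases}1&\text{if ($\partial$-MSG) is assumed},\\ \frac12&\text{if ($\partial$-MLSI) is assumed as well}.\end{cases}\]

\subsection{Application to spatial averages}\label{sec:av}

Let $f(A)$ be approximately local, in the sense that for all $x\in\R^d$ and $\ell\ge0$, almost surely,
\begin{equation}\label{eq:loc}
\partial_{B_{\ell+1}(x)}f(A)\le K_\ell(x):=Ce^{-\frac1C(|x|-\ell)_+}.
\end{equation}
For $L>0$ put
\[X_L:=L^{-d}\int_{\R^d}e^{-|y|/L}\big(f(A(\cdot+y))-\E[f(A)]\big)\,dy,\qquad
\pi_*(L):=\Big(\fint_{B_L}\int_{|x|}^\infty\pi(\ell)\,d\ell\,dx\Big)^{-1}.\]
The main result is the following.

\begin{prop}\label{prop:av}
Assume~\eqref{eq:loc} and let $\delta>0$.
\begin{enumerate}[(i)]
\item If $\partial=\fct$, then for all $L>0$,
\[\p[X_L\ge\delta]\le\exp\Big(-\tfrac1C\big(\delta\,\pi_*(L)^{\frac12}\big)^{1/\theta}\Big).\]
\item If $\partial=\osc$ and $\pi(\ell)\lesssim(\ell+1)^{-\beta-1}$ with $\beta>0$, then for all $L>0$,
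\[\p[X_L\ge\delta]\le Ce^{-\delta/C}g(\delta\wedge1)\,L^{-\beta},\qquad
g(s):=\begin{cases}s^{-1-\beta/d}&\text{if $\beta<d$},\\ s^{-2}\log(e/s)&\text{if $\beta=d$},\\ s^{-2\beta/d}&\text{if $\beta>d$}.\end{cases}\]
\item If $\partial=\osc$ and $\pi(\ell)\lesssim\exp(-\frac1C\ell^\beta)$ with $\beta>0$, then for all $L\ge1$,
\[\p[X_L\ge\delta]\le\exp\Big(-\tfrac{\delta\wedge\delta^2}C\,L^{\beta\wedge\frac d{2\theta}}\Big).\]
\end{enumerate}
\end{prop}

With $\theta=1$ and $\theta=\frac12$, items~(i) and~(iii) are exactly those of~\cite[Proposition~1.7]{DG1}. Item~(ii) is stated there with $1+\delta^{-2\beta/d}|\log\delta|$ in place of $g(\delta\wedge1)$. Our bound is equivalent to it for $\beta=d$ and removes the logarithm for $\beta>d$. For $\beta<d$ the two agree when $\delta$ stays away from $0$, but ours has the larger exponent $1+\frac\beta d>\frac{2\beta}d$. This cannot be avoided.

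\begin{prop}\label{prop:opt}
Let $0<\beta<d$ and $\gamma<1+\frac\beta d$. There are $A$ and $f$ satisfying the hypotheses of Proposition~\ref{prop:av}(ii) for which no bound $\p[X_L\ge\delta]\le C\delta^{-\gamma}L^{-\beta}$ holds uniformly in $0<\delta\le1\le L$.
\end{prop}

Thus~\cite[Proposition~1.7(ii)]{DG1} is false as stated for $\beta<d$. Its proof uses moments of order $2p$ with $p$ close to $\beta/d$, whereas the moment bound requires $p\ge1$. The rate $L^{-\beta}$ at fixed $\delta$ is not affected.

\subsection{Nonlinear concentration}\label{sec:nl}

The two derivatives differ by the range $\eta_S$ over which the chain rule is nonlocal. For $t\ge0$ we set
\[\Gamma_t(X):=\int(\partial_SX)^2e^{t\eta_S}d\mu(S),\qquad
\eta_S:=\begin{cases}0&\text{if $\partial=\fct$},\\ \osc_SX&\text{if $\partial=\osc$}.\end{cases}\]
The key estimate is a bound on quantiles.

\begin{prop}\label{prop:key}
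Let $\E[X]=0$, $p\ge1$, and $t,v>0$. If $\|\Gamma_t(X)\|_p\le v^2$, then
\[\p\Big[X>\frac{2p}t+20\,p^\theta v\Big]\le e^{-p}.\]
For $\partial=\fct$ the hypothesis does not depend on $t$, so the term $2p/t$ can be dropped.
\end{prop}

When $\Gamma_t(X)$ is bounded, every $p$ is allowed and we obtain tail bounds. Item~(i) below is~\cite[Proposition~1.11]{DG1}; the exponential moments stated there follow by integrating the tails of $X$ and $-X$.

\begin{prop}\label{prop:lip}
Let $\E[X]=0$ and $t,v,\delta>0$, and assume $\Gamma_t(X)\le v^2$ almost surely. Then $\p[X\ge\delta]\le e^{-u/C}$, where $C$ is universal and
\begin{enumerate}[(i)]
\item $u:=(\delta/v)\vee(\delta/v)^{1/\theta}$ if $\partial=\fct$;
\item $u:=t\delta\wedge(\delta/v)^{1/\theta}\wedge(\delta/v)^2$ if $\partial=\osc$.
\end{enumerate}
\end{prop}

We also recover the moment bounds of~\cite[Proposition~1.10]{DG1}.

\begin{prop}\label{prop:mom}
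Let $\E[X]=0$ and $1\le p<\infty$.
\begin{enumerate}[(i)]
\item If $\partial=\fct$, then $\E[|X|^{2p}]\le(Cp^{2\theta})^p\,\E[\Gamma_0(X)^p]$.
\item If $\partial=\osc$, then
\[\E[|X|^{2p}]\le(Cp^2)^p\,\E\Big[\int_0^\infty G_\ell^{2p}\,\pi(\ell)\,d\ell\Big],\qquad
G_\ell^2:=(\ell+1)^{-d}\int_{\R^d}\big(\osc_{B_{2(\ell+1)}(x)}X\big)^2dx.\]
\end{enumerate}
\end{prop}

\begin{rem}
We indicate how the further bounds of~\cite[Proposition~1.12]{DG1} fit in.

(a) The proofs of Propositions~\ref{prop:key} and~\ref{prop:lip} work for any measure $\mu$ on balls, hence also for the standard inequalities with a fixed radius. Let $\theta=\frac12$, $\Gamma_0(X)\le v^2$, and $\osc_SX\le b$ for $\mu$-almost all $S$. Then $\Gamma_t(X)\le v^2e^{tb}$. For $t=\frac1{2b}\log(1+b\delta/v^2)$ we have $te^{tb}\le\frac1{2b}(e^{2tb}-1)\le\delta/v^2$, so the minimum in Proposition~\ref{prop:lip}(ii) is $t\delta$. This gives the Poisson tail $\exp(-\frac\delta{Cb}\log(1+b\delta/v^2))$.

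(b) Suppose $\E[\int_0^\infty G_\ell^{2p}\pi(\ell)d\ell]\le\kappa p^{\alpha p}$ for all $p\ge p_0$, where $p_0\ge1$ and $\alpha\ge0$. Proposition~\ref{prop:mom}(ii) and Markov's inequality with $p=p_0\vee(\delta/C)^{2/(2+\alpha)}$ give
\[\p[|X|\ge\delta]\le C\kappa\,(1\wedge\delta)^{-2p_0}\exp\big(-\tfrac1C\delta^{\frac2{2+\alpha}}\big),\]
with $C$ independent of $\kappa$. The other assertions of~\cite[Proposition~1.12]{DG1} are likewise deduced there from the moment bound. That deduction needs $p_0\ge1$ and a hypothesis on the doubled balls, and we claim them only in this form.
\end{rem}

\section{Nonlinear concentration}

Here we prove the three propositions of Section~\ref{sec:nl}. All test functions are powers of the truncations in the following lemma.

\begin{lem}\label{lem}\
\begin{enumerate}[(i)]
\item Let $Z\in L^2(\p)$ satisfy $\p[Z\ne0]\le q$. Then $(1-q)\,\E[Z^2]\le\En(Z)$. If $q=e^{-k}$ for some real $k\ge1$, then $\E[Z^2]\le2k^{2\theta-2}\En(Z)$.
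\item Let $Y:=h\wedge(X-r)_+$ with $r\in\R$ and $0<h\le\infty$. For $p\ge1$,
\[\partial_SY\le\one_{X+\eta_S>r}\,\partial_SX,\qquad \partial_S(Y^p)\le p\,(Y+\eta_S)^{p-1}\partial_SX,\qquad \osc_SY\le h.\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Cauchy--Schwarz inequality, $\E[Z]^2\le q\,\E[Z^2]$, so that $(1-q)\E[Z^2]\le\Var[Z]$. This proves the first claim, and the second for $\theta=1$. Jensen's inequality under the probability $Z^2d\p/\E[Z^2]$ gives $\Ent[Z^2]\ge\E[Z^2]\log\frac1q$, which covers $\theta=\frac12$.

(ii) Write $Y=\phi(X-r)$, where $\phi(s):=h\wedge s_+$ is nondecreasing and $1$-Lipschitz. For the oscillation, all three bounds follow from
\[\osc_S(Y^p)\le\phi(M_S-r)^p-\phi(m_S-r)^p\qquad\text{and}\qquad M_S\le X+\eta_S.\]
For the functional derivative they are the chain rule. In that case the corners of $\phi$ are understood to be rounded: each estimate below is written for $C^1$ functions $\phi_n$ with $\phi_n(0)=0$ and $0\le\phi_n'\le\one_{(0,h)}$, and passes to the limit as $\phi_n\to\phi$ uniformly.
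\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}: Quantiles}\label{sec:ind}

Define levels by
\[r_0:=-\infty,\qquad r_1:=2v,\qquad r_{k+1}:=r_k+h_k,\qquad h_k:=\frac2t+9k^{\theta-1}v\quad(k\ge1).\]
Since $r_{\lceil p\rceil}\le2p/t+20p^\theta v$, it suffices to prove
\begin{equation}\label{eq:ind}
\p[X>r_j]\le e^{-j}\qquad\text{for all integers $0\le j\le\lceil p\rceil$}.
\end{equation}
This is trivial for $j=0$. For $j=1$ it is Chebyshev's inequality, as $\Var[X]\le\E[\Gamma_t(X)]\le v^2$. Assume it for all $j\le k$, where $1\le k<p$, and let $Y:=h_k\wedge(X-r_k)_+$.

By Lemma~\ref{lem}(ii), only balls with $\eta_S\ge(r_k-X)_+$ contribute to $\En(Y)$. Hence
\[\int(\partial_SY)^2d\mu\le\Gamma_t(X)\,e^{-t(r_k-X)_+}\le\Gamma_t(X)\sum_{j=0}^{k-1}e^{-2(k-1-j)}\one_{X>r_j}.\]
For the second inequality, keep the largest $j\le k-1$ with $X>r_j$ and recall that the levels are at least $2/t$ apart. H\"older's inequality and~\eqref{eq:ind} give $\E[\Gamma_t(X)\one_{X>r_j}]\le v^2e^{-j(1-1/p)}\le v^2e^{1-j}$. Summing the geometric series, we get $\En(Y)\le2v^2e^{2-k}$. As $\p[Y\ne0]\le e^{-k}$ and $4e^3<81$, Lemma~\ref{lem}(i) yields
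\[h_k^2\,\p[X>r_{k+1}]\le\E[Y^2]\le4k^{2\theta-2}v^2e^{2-k}\le h_k^2\,e^{-k-1},\]
which is~\eqref{eq:ind} for $j=k+1$.\qed

\subsection{Proof of Proposition~\ref{prop:lip}: Tails}

If $u\ge900$, apply Proposition~\ref{prop:key} with $p=u/900$. The threshold there is at most $(\frac2{900}+\frac{20}{30})\delta<\delta$, so $P:=\p[X\ge\delta]\le e^{-u/900}$.

For $u<900$ it is enough to show $P\le(1+u)^{-1}$, a variant of Cantelli's inequality. The variable $Y:=(\delta-X)_+$ satisfies $\E[Y]\ge\delta$ and $\p[Y\ne0]=1-P$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem}(i),
\[P\delta^2\le P(1-P)\,\E[Y^2]\le(1-P)\,\En(Y).\]
Lemma~\ref{lem}(ii), applied to $-X$, gives $\En(Y)\le v^2$, whence $P(\delta/v)^2\le1-P$. For $\partial=\fct$ it gives $\En(Y)\le(1-P)v^2$, whence also $P\delta/v\le1-P$. In all cases $Pu\le1-P$.\qed

\subsection{Proof of Proposition~\ref{prop:mom}: Higher moments}

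Let $Y:=h\wedge(X-r)_+$ with $r\ge0$ and $h<\infty$. Since $\|X_+\|_{2p}\le r+\sup_h\|Y\|_{2p}$, and since $X$ may be replaced by $-X$, it suffices to choose $r$ and to bound $\|Y\|_{2p}$. In both steps we may assume $0<v<\infty$.

\step1 Proof of (i).

Let $v^2:=\|\Gamma_0(X)\|_p$ and $r:=20p^\theta v$. Then $\p[Y\ne0]\le e^{-p}$ by Proposition~\ref{prop:key}. Lemma~\ref{lem} with $Z=Y^p$ and H\"older's inequality give
\[\|Y\|_{2p}^{2p}\le2p^{2\theta}\,\E[Y^{2p-2}\Gamma_0(X)]\le2p^{2\theta}\|Y\|_{2p}^{2p-2}v^2,\]
that is, $\|Y\|_{2p}\le\sqrt2\,p^\theta v$.

\step2 Proof of (ii).

Let $v$ be the $L^{2p}$ norm of $G$ for the probability measure $\p\otimes\pi(\ell)d\ell/\!\int\!\pi$. Then $\Var[X]\lesssim v^2$, so $\p[Y\ne0]\le\frac12$ for some $r\lesssim v$. Since $B_{\ell+1}(x)\subset B_{2(\ell+1)}(y)$ for all $y\in B_{\ell+1}(x)$, averaging over $y$ gives $\osc_{B_{\ell+1}(x)}X\le C_0G_\ell$ with $C_0:=|B_1|^{-1/2}$. By Lemma~\ref{lem} and the inequalities of H\"older and Minkowski,
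\[\|Y\|_{2p}^{2p}\le2p^2\,\E\Big[\int_0^\infty(Y+C_0G_\ell)^{2p-2}G_\ell^2\,\pi(\ell)\,d\ell\Big]\lesssim p^2\big(\|Y\|_{2p}+C_0v\big)^{2p-2}v^2.\]
Either $\|Y\|_{2p}\le C_0pv$, or the right-hand side is at most $e^2p^2\|Y\|_{2p}^{2p-2}v^2$. In both cases $\|Y\|_{2p}\lesssim pv$.\qed

\section{Application to spatial averages}

It remains to prove the two propositions of Section~\ref{sec:av}.

\subsection{Proof of Proposition~\ref{prop:av}: Linear concentration}

After a common first step, items~(i) and~(iii) are read off from Proposition~\ref{prop:lip}, and item~(ii) comes directly from Lemma~\ref{lem}.

\step1 Reduction to an integral over scales.

Let $w(y):=L^{-d}e^{-|y|/L}$. For $S=B_{\ell+1}(x)$, subadditivity, stationarity, and~\eqref{eq:loc} give the deterministic bound $\partial_SX_L\le c(S):=(w*K_\ell)(x)$. We have $\int w\lesssim1$, $w\le L^{-d}$, $\int K_\ell\lesssim(\ell+1)^d$, and $K_\ell\lesssim1$. Therefore
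\[c(S)\le a_\ell:=C\Big(1\wedge\frac{\ell+1}L\Big)^d,\qquad\int_{\R^d}c(B_{\ell+1}(x))\,dx\lesssim(\ell+1)^d.\]
It follows that, for every nondecreasing $\psi\ge0$,
\begin{equation}\label{eq:scales}
\int c\,\psi(c)\,d\mu\lesssim\int_0^\infty\psi(a_\ell)\,\pi(\ell)\,d\ell.
\end{equation}

\step2 Proof of (i).

By Fubini's theorem, $\pi_*(L)^{-1}=\int_0^\infty(1\wedge\frac\ell L)^d\pi(\ell)d\ell$, which is at least $(1\wedge\frac1L)^d\pi_*(1)^{-1}$. As $a_\ell\lesssim(1\wedge\frac\ell L)^d+(1\wedge\frac1L)^d$, the choice $\psi(s)=s$ in~\eqref{eq:scales} gives $\Gamma_0(X_L)\lesssim\pi_*(L)^{-1}$. Now apply Proposition~\ref{prop:lip}(i).

\step3 Proof of (iii).

Say $\pi(\ell)\lesssim\exp(-2\ell^\beta/C_1)$. Since $a_\ell\lesssim(\frac{\ell+1}L)^{\beta\wedge d}$, there is $t\simeq L^{\beta\wedge d}$ such that $ta_\ell\le1+\ell^\beta/C_1$ for all $\ell$. The choice $\psi(s)=se^{ts}$ in~\eqref{eq:scales} gives
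\[\Gamma_t(X_L)\lesssim L^{-d}\int_0^\infty(\ell+1)^de^{-\ell^\beta/C_1}d\ell\lesssim L^{-d}.\]
Proposition~\ref{prop:lip}(ii) thus applies with
\[u\simeq\delta L^{\beta\wedge d}\wedge(\delta L^{\frac d2})^{1/\theta}\wedge\delta^2L^d\ge(\delta\wedge\delta^2)\,L^{\beta\wedge\frac d{2\theta}}.\]

\step4 Proof of (ii).

Let $m$ be a median of $X_L$, and set $T(s):=\p[X_L>m+s]$ and $\tau(s):=g(s\wedge1)L^{-\beta}$.

\substep{4.1} A recursion for $T$.

Define
\[N(h):=\int_{c>h}c\,d\mu,\qquad J(h):=h^{-2}\int c\,(c\wedge h)\,d\mu=h^{-2}\int_0^hN(s)\,ds.\]
The choice $\psi=\one_{(h,\infty)}$ in~\eqref{eq:scales} gives $N(h)\lesssim1\wedge(L^dh)^{-\beta/d}$, and $N(h)=0$ for $h\ge C$. For $s\ge0$ and $h>0$, apply Lemma~\ref{lem} to $Y:=h\wedge(X_L-m-s-h)_+$, with $q=\frac12$. The oscillation $\osc_SY$ is at most $c(S)\one_{X_L>m+s}$ if $c(S)\le h$, and at most $h$ otherwise. Since $\mu(c>h)\le N(h)/h$, we obtain
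\begin{equation}\label{eq:rec}
T(s+2h)\le2J(h)\,T(s)+2N(h)/h.
\end{equation}

\substep{4.2} Iteration.

Let $h\le1$, and suppose that $\tau(h)\le1$. The bound on $N$ gives $N(h)/h\lesssim\tau(h)$ and, with $z:=h^{-2}L^{-d}$,
\[J(h)\lesssim\begin{cases}h^{-1-\beta/d}L^{-\beta}=\tau(h)&\text{if $\beta<d$},\\ z\log(e+L^dh)\le z\log(e+\frac1z)+z\log\frac1h\lesssim\tau(h)^{1/2}&\text{if $\beta=d$},\\ z=\tau(h)^{d/\beta}&\text{if $\beta>d$}.\end{cases}\]
Thus $J(h)\lesssim\tau(h)^{1/k}$ with $k:=\lfloor\beta/d\rfloor+1$, and $k$ applications of~\eqref{eq:rec} give $T(2kh)\lesssim\tau(h)$. This last bound is trivial if $\tau(h)>1$. Taking $h=\delta/(2k)$, we get $T(\delta)\lesssim\tau(\delta)$ for $\delta\le1$.

If instead $h$ is a large constant, then~\eqref{eq:rec} gives $T(s+2h)\le\frac12T(s)$, so $T(\delta)\lesssim e^{-\delta/C}T(1)$ for $\delta\ge1$. The same arguments apply to $-X_L$. Hence, for all $\delta>0$,
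\[\p[|X_L-m|>\delta]\lesssim\Phi(\delta):=e^{-\delta/C}\tau(\delta).\]

\substep{4.3} Removal of the median.

The power of $1/s$ in $g(s)$ exceeds $1$, so $\int_\delta^\infty\Phi\lesssim\delta\Phi(\delta)$. As $\E[X_L]=0$, we deduce $|m|\le\E[|X_L-m|]\le\delta+C_2\delta\Phi(\delta)$. If $C_2\Phi(\delta)\le1$, then $|m|\le2\delta$, and therefore $\p[X_L\ge4\delta]\lesssim\Phi(\delta)$. If $C_2\Phi(\delta)>1$, this bound is trivial. Replacing $\delta$ by $\delta/4$ concludes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:opt}: Optimality}

We use a Boolean model with heavy-tailed radii. Multiscale inequalities for such models appear in~\cite{DG2}, and their volume fractions are known to have stable fluctuations; see~\cite{BDS} and the references there. We verify directly the two facts that we need.

Let $\Pc$ be a Poisson process on $\R^d\times[1,\infty)$ with intensity $d\nu:=dx\,\rho^{-d-\beta-1}d\rho$. Let $A$ be the indicator function of $\bigcup_{(x,\rho)\in\Pc}B_\rho(x)$, and let $f(A):=A(0)$. Then~\eqref{eq:loc} holds, and $\p[A(y)=0]=e^{-|B_1|/\beta}>0$ for all $y$.

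\step1 The multiscale Poincar\'e inequality.

By truncation it suffices to consider bounded $X$. The Poincar\'e inequality for Poisson processes~\cite[Theorem~18.7]{LP} reads
\[\Var[X]\le\int\E[(D_{x,\rho}X)^2]\,d\nu(x,\rho),\]
where $D_{x,\rho}X$ is the increment of $X$ when the point $(x,\rho)$ is added to $\Pc$. By the Mecke formula~\cite[Theorem~4.1]{LP}, an almost sure event remains almost sure after this addition, for $\nu$-almost all $(x,\rho)$. Apply this to the event that $m_S\le X\le M_S$ for all balls $S$ with rational center and radius, and choose such a ball with $B_\rho(x)\subset S\subset B_{\rho+1}(x)$. The addition changes neither $m_S$ nor $M_S$, so $|D_{x,\rho}X|\le\osc_SX\le\osc_{B_{\rho+1}(x)}X$. Hence ($\osc$-MSG) holds with
\[\pi(\ell)=(\ell+1)^d\ell^{-d-\beta-1}\one_{\ell\ge1}\lesssim(\ell+1)^{-\beta-1}.\]

\step2 The effect of one large ball.

For $L\ge1$ let $R:=L^{d/(d+\beta)}\le L$ and $W:=B_L\times[R,2R]$. Then $\lambda:=\nu(W)$ does not depend on $L$. Let $X'$ be the value of $X_L$ for the configuration $\Pc\setminus W$, and let $X''$ be its value after adding one independent point with law $\lambda^{-1}\nu|_W$. The added ball lies in $B_{3L}$, and each of its points was uncovered with probability at least $e^{-|B_1|/\beta}$. Therefore
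\[0\le X''-X'\lesssim(R/L)^d,\qquad\E[X''-X']\gtrsim(R/L)^d.\]
It follows that $\p[X''-X'\ge2\delta_L]\gtrsim1$ for some $\delta_L\simeq(R/L)^d=L^{-d\beta/(d+\beta)}$. Conditioning on $\Pc$ having no point or one point in $W$, we find
\[\p[|X_L|\ge\delta_L]\ge e^{-\lambda}\,\p[|X'|\ge\delta_L]+\lambda e^{-\lambda}\,\p[|X''|\ge\delta_L]\gtrsim1.\]
On the other hand, $\delta_L^{-\gamma}L^{-\beta}\to0$ as $L\uparrow\infty$ whenever $\gamma<1+\frac\beta d$. The bound in the statement therefore fails for $f$ or for $-f$.\qed

\end{document}
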